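\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\title{The operads on permutohedra, simplices and associahedra\\ by free adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\com}{\operatorname{Com}}
\newcommand{\as}{\operatorname{As}}
\newcommand{\pasc}{\operatorname{Pasc}}
\newcommand{\trias}{\operatorname{Trias}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sh}{\mathbin{{\sqcup}\!{\sqcup}}}
\newcommand{\lp}{{\prec}}
\newcommand{\rp}{{\succ}}

\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\begin{document}

\maketitle

\begin{abstract}
  We give one short proof, over the integers, of Chapoton's
  presentations of the differential graded operads on permutohedra,
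  simplices and associahedra. The relations say that a certain ring is
  associative. For a free algebra, this ring is obtained from a subring
  by freely adjoining the generators, and its monomials are the faces of
  the polytopes. The Koszul property for permutohedra and associahedra
  follows from the same fact.
\end{abstract}

\section*{Introduction}

The operations in Loday's dendriform algebras and dialgebras
\cite{loday} are indexed by the vertices of associahedra and of
simplices. Chapoton \cite{trans,chap} extended these structures, and
their commutative versions, to faces of all dimensions. Four
differential graded operads result, placed as follows around $\com$ and
$\as$; the vertical arrows are quasi-isomorphisms.
\begin{equation*}
  \xymatrix@R=14pt{
    \Pi & K \ar@{->>}[l] \\
    \relax\com \ar[u] & \relax\as \ar@{->>}[l] \ar[u] \\
    \relax\pasc \ar@{->>}[u] & \relax\trias \ar@{->>}[l] \ar@{->>}[u] }
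\end{equation*}
The operads $\Pi$, $\pasc$ and $K$ live on permutohedra, simplices and
associahedra respectively, and $K$ and $\trias$ come from non-symmetric
operads $K'$ and $\trias'$. The main result of \cite{chap} is that
\emph{$\Pi$, $\pasc$ and $K'$ are binary quadratic differential graded
operads over $\ZZ$, with the relations recalled in
Section~\ref{sec-rel}}. That paper also shows that $\Pi$ is Koszul, and
that $\trias'$ is $\pasc$ with the symmetric group actions forgotten.

The known proofs start from the faces. In \cite{chap} the operad axioms
rest on direct calculations. The presentation of $\Pi$ then uses a
distributive law and a comparison of ranks, while those of $\pasc$ and
$K'$ use an inverse map, built by induction and shown to be independent
of choices. For the ungraded analogues, Loday and Ronco \cite{LR},
Vallette \cite{vallette} and Loday \cite{quasi} define products on the
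faces, verify the relations, and prove the universal property, one
family at a time. Gr\"obner bases \cite{DK,madariaga} offer another
route, which requires a monomial order and either a confluence check or
prior knowledge of the ranks.

Here we start from the relations. A single retraction argument
(Proposition~\ref{free}) gives bases of all four quadratic operads,
without constructing a model, rewriting or counting. Composition is then
substitution in a word, and Chapoton's formulas can be read off
(Propositions~\ref{pi}--\ref{K}). In particular the operad axioms for
$\Pi$ and $\pasc$ need no verification. Section~\ref{sec-koszul} deduces
that $\Pi$ and $K'$ are Koszul over $\ZZ$. We do not revisit the two dual
operads of Lie type in \cite{chap}, or the arrows of its diagram.

\medskip

The ingredients have precedents. The ring of Proposition~\ref{ring} is
a graded form of the doubled algebras of Gubarev and Kolesnikov
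\cite{GK}; see also Aguiar \cite{aguiar} and Bai, Guo and Ni \cite{BGN}.
Bracketed words are familiar from free Rota--Baxter algebras \cite{EG}.
The retraction argument, and its use for the Koszul property, are
modelled on Chapoton and Livernet's treatment of a free pre-Lie algebra
as a free module over an enveloping algebra \cite{CL}. What we add is
that this argument, applied to the doubled ring, proves the
presentations themselves.

\section{Free algebras}

We work with graded $\ZZ$-modules and the Koszul sign rule. The grading
of an operad, or of an algebra over it, is called \emph{dimension}, and
$(-1)^x$ means $(-1)^{\dim x}$. The grading of a ring is called
\emph{degree}. Rings are associative and need not have a unit; we put
$A^+=\ZZ\oplus A$. Commutative means graded commutative.

\subsection{The relations}
\label{sec-rel}

Take binary generators $\lp,\rp$ of dimension $0$ and $\mu$ of dimension
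$1$. In an algebra, write $x\times y=(-1)^x\mu(x\otimes y)$. Given an
operation $*$, consider the following seven relations. The first two
columns give their operadic and algebraic forms. The third will be used
in Proposition~\ref{ring}.
\begin{equation}
\label{seven}
\begin{array}{@{}l@{\quad}l@{\quad}l@{}}
r_1=\lp\circ_1\lp-\lp\circ_2{*} & (x\prec y)\prec z=x\prec(y*z) & x[y][z]\\
r_2=\lp\circ_1\rp-\rp\circ_2\lp & (x\succ y)\prec z=x\succ(y\prec z) & {[x]}y[z]\\
r_3=\rp\circ_1{*}-\rp\circ_2\rp & (x*y)\succ z=x\succ(y\succ z) & {[x]}[y]z\\
r_{12}=\lp\circ_1\mu-\mu\circ_2\lp & (x\times y)\prec z=x\times(y\prec z) & xy[z]\\
r_{13}=\mu\circ_1\lp-\mu\circ_2\rp & (x\prec y)\times z=(-1)^y x\times(y\succ z) & x[y]z\\
r_{23}=\mu\circ_1\rp-\rp\circ_2\mu & (x\succ y)\times z=x\succ(y\times z) & {[x]}yz\\
r_{123}=\mu\circ_1\mu+\mu\circ_2\mu & (x\times y)\times z=x\times(y\times z) & xyz
\end{array}
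\end{equation}

\begin{defi}
  The non-symmetric operad $Q_K$ is defined by (\ref{seven}) with
  ${*}=\lp+\rp$. The non-symmetric operad $\trias'$ is defined by
  (\ref{seven}) with ${*}=\lp$, together with
  \begin{equation}
    \label{four}
    z\prec w=w\succ z=0\quad\text{for } w=x\prec y-x\succ y
    \text{ and for } w=x\times y.
  \end{equation}
  The symmetric operads $Q_\Pi$ and $Q_{\pasc}$ are obtained from $Q_K$
  and $\trias'$ respectively by adding
  \begin{equation}
    \label{comm}
    x\succ y=(-1)^{xy}\,y\prec x,\qquad
    x\times y=(-1)^{(x+1)(y+1)}\,y\times x.
  \end{equation}
  We call $Q_K$ and $Q_\Pi$ the \emph{Rota--Baxter cases}, $\trias'$ and
  $Q_{\pasc}$ the \emph{averaging cases}, and $Q_\Pi$ and $Q_{\pasc}$
  the \emph{commutative cases}.
\end{defi}

These are the presentations of \cite{chap}, where $\prec,\succ$ are
written $\dashv,\vdash$ in the averaging cases. In the commutative cases
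\cite{chap} eliminates $\succ$ and omits the redundant relations. Indeed,
under (\ref{comm}), the relations $r_3$, $r_{23}$ and $w\succ z=0$ are
mirror images of $r_1$, $r_{12}$ and $z\prec w=0$. Moreover $r_2$ follows
from $r_1$, because $y\prec(x*z)$ is graded symmetric in $x$ and $z$.

\subsection{Split rings}

\begin{defi}
  Fix one of the four cases. A \emph{split ring} is a graded ring
  $R=A\oplus M$, with $A$ a subring and $M$ an ideal, together with a
  linear map $M\to A$, $x\mapsto[x]$, of degree $-1$, subject to the
  following conditions. For $x,y\in M$ put $\dim x=\deg x-1$ and
  \begin{equation}
    \label{ops}
    x\prec y=x[y],\qquad x\succ y=(-1)^x[x]y,\qquad x\times y=xy.
  \end{equation}
  We require that $R$ be commutative in the commutative cases, and that
  \begin{align}
    \label{RB}
    [x][y]&=[x\prec y+x\succ y] &&\text{(Rota--Baxter cases)},\\
    \label{av}
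    [x][y]&=[x\prec y]=[x\succ y],\quad [x\times y]=0
    &&\text{(averaging cases)}.
  \end{align}
\end{defi}

\begin{prop}
  \label{ring}
  The ideal $M$ of a split ring is an algebra over the corresponding
  operad. Conversely, every algebra $M$ is the ideal of a split ring. In
  the Rota--Baxter cases one can take $A=(M,*)$. In the averaging cases
  one can take the quotient of the algebra $M$ by the identities
  $\lp=\rp$ and $\mu=0$. The bracket is the canonical surjection.
\end{prop}

\begin{proof}
  Given (\ref{ops}) and $[x][y]=[x*y]$, each line of (\ref{seven}) says
  exactly that the product in its third column is associative. Moreover
  (\ref{av}) implies (\ref{four}), and (\ref{comm}) says that $y$
  commutes with $[x]$ and with $x$. This proves the first assertion.

  Conversely, let $[M]$ be a copy of $M$, and define a product on
  $[M]\oplus M$ by (\ref{ops}) and $[x][y]=[x*y]$. The only associativity
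  left to check is that of $[x][y][z]$. It is $r_1+r_2+r_3$ if
  ${*}=\lp+\rp$, and $r_1$ if ${*}=\lp$.

  In the averaging cases, the elements $w$ with $M\prec w=w\succ M=0$
  form an ideal of the algebra $M$, by $r_1$, $r_3$ and (\ref{four}). It
  contains the ideal $J$ generated by all $x\prec y-x\succ y$ and
  $x\times y$. So $[J]$ is an ideal of the ring, and dividing by it gives
  (\ref{av}). Finally, (\ref{comm}) and either (\ref{RB}) or (\ref{av})
  make $A$ commutative, and hence $R$ as well.
\end{proof}

\subsection{Free adjunction}

From now on $M$ is the free algebra on a module $V$ with a basis $(e_i)$
of dimension $0$, and $R=A\oplus M$ is its split ring from
Proposition~\ref{ring}. Each $e_i$ has degree $1$ in $R$.

\begin{prop}
  \label{free}
  The ring $R$ is obtained from $A$ by freely adjoining the $e_i$, among
  commutative rings in the commutative cases. That is, multiplication
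  gives
  \begin{equation*}
    M\simeq\bigoplus_{k\geq1}A^+\otimes(V\otimes A^+)^{\otimes k},
    \qquad\text{respectively}\qquad
    M\simeq\bigoplus_{k\geq1}S^k(V)\otimes A^+,
  \end{equation*}
  where $S(V)$ is the free commutative ring on the odd elements $e_i$.
\end{prop}

\begin{proof}
  Let $A\oplus N$ be the ring obtained by free adjunction, $N$ being the
  ideal generated by the $e_i$. Let $f:A\oplus N\to R$ be the ring
  morphism fixing $A$ and the $e_i$. Give $N$ the bracket
  $x\mapsto[f(x)]$. Then $f$ preserves the operations (\ref{ops}), so
  (\ref{RB}) or (\ref{av}) passes from $R$ to $A\oplus N$. Thus $N$ is an
  algebra and $f:N\to M$ is a morphism of algebras.

  As $M$ is free, there is a morphism $g:M\to N$ fixing the $e_i$, and
  $fg=\id$. Hence $g(x)$ and $x$ have the same bracket. Since every
  element of $A$ is a bracket, (\ref{ops}) shows that $\id_A\oplus g$ is
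  a ring morphism. The ring morphism $(\id_A\oplus g)f$ fixes $A$ and the
  $e_i$, so it is the identity.
\end{proof}

For a non-symmetric operad we take a single generator $e$, and arity $n$
is the part of $M$ with $n$ letters. For a symmetric operad, the
component on a finite set $I$ is the part of $M$ that is multilinear in
the $e_i$, $i\in I$.

In the Rota--Baxter cases $A$ is a copy of $M$, and each factor $A^+$ in
Proposition~\ref{free} carries fewer letters than the whole product. In
the averaging cases $A$ is the free ring, or the free commutative ring,
on the elements $u_i=[e_i]$ of degree $0$, because an algebra with
$\lp=\rp$ and $\mu=0$ is just such a ring. By induction on the number of
letters, the four operads therefore have the following $\ZZ$-bases, whose
elements we call \emph{words}.
\begin{center}
\begin{tabular}{|l|l|}
  \hline
  $Q_K$ & $a_0\,e\,a_1\cdots e\,a_k$, with $k\geq1$ and each $a_j$ equal
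  to $1$ or $[\text{word}]$\\
  $Q_\Pi$ & $e_P\,a$, with $P\neq\emptyset$ and $a$ equal to $1$ or
  $[\text{word}]$\\
  $\trias'$ & non-commutative monomials in $e$ and $u$ containing $e$\\
  $Q_{\pasc}$ & $e_P\,u_{I\setminus P}$, with
  $\emptyset\neq P\subset I$\\
  \hline
\end{tabular}
\end{center}
Here $e_P$ and $u_P$ are products over $i\in P$, the first being defined
up to sign, and each index of $I$ occurs exactly once in a word.

\subsection{Composition and differential}

We measure the degree of any portion of a word by counting $+1$ for a
letter $e_j$ and $-1$ for an opening bracket. If $p$ and $q$ are words,
and $r$ is the degree of the portion of $p$ to the right of $e_i$, then
\begin{equation}
  \label{subst}
  p\circ_i q=(-1)^{r\dim q}\;p|_{e_i:=q}.
\end{equation}
(In the non-symmetric cases $e_i$ is the $i$-th letter.) This is the
Koszul rule. Indeed, $p$ is built from letters by products $x[y]$, $[x]y$
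and $xy$. Substitution in $y$ creates no sign. Substitution in $x$ moves
$q$ past $y$, and in the last two products it also changes the factor
$(-1)^x$ in $\rp$ or $\mu$. In each case the exponent is $\dim q$ times
the degree of the right-hand factor.

In the Rota--Baxter cases, define a derivation of the free operad by
\begin{equation}
  \label{dgen}
  d\lp=\mu,\qquad d\rp=-\mu,\qquad d\mu=0.
\end{equation}
It has square zero, is compatible with (\ref{comm}), and satisfies
\begin{equation}
  \label{drel}
  \begin{gathered}
  dr_1=r_{12}+r_{13},\qquad dr_2=r_{23}-r_{12},\qquad
  dr_3=-r_{13}-r_{23},\\
  dr_{12}=-dr_{13}=dr_{23}=r_{123},\qquad dr_{123}=0.
  \end{gathered}
\end{equation}
So it descends to $Q_K$ and $Q_\Pi$, and acts on $M$ with $de_i=0$. If we
put $d[x]=-x-[dx]$, the three equations (\ref{dgen}) become the Leibniz
rules for the products $x[y]$, $[x]y$ and $xy$ of $R$. Hence, for a word
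$p$,
\begin{equation}
  \label{dword}
  dp=-\sum_\beta(-1)^{l(\beta)}\,(p\text{ with }\beta\text{ erased}),
\end{equation}
where $\beta$ runs over the pairs of matching brackets, and $l(\beta)$ is
the degree of the portion of $p$ to the left of $\beta$.

\section{The operad $\Pi$}

\subsection{Complexes and composition}

We recall the formulas of \cite{chap}. The module $\Pi(I)$ is free on the
ordered partitions of $I$, written $\pi=\pi_1\otimes\dots\otimes\pi_p$.
Each block $\pi_j$ is the exterior product of its elements, and its
dimension is its cardinality minus one. The differential is
\begin{equation}
  \label{dpi}
  d\pi=\sum_{j=1}^{p-1}(-1)^{\dim\pi_1+\dots+\dim\pi_j}\,
  \pi_1\otimes\dots\otimes(\pi_j\wedge\pi_{j+1})\otimes\dots\otimes\pi_p.
\end{equation}
Write $\pi=\pi_{<\ell}\otimes(\pi'\wedge i)\otimes\pi_{>\ell}$, where
$\pi'$ may be empty, and $\nu=\nu_1\otimes\nu_{>1}$. Then
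\begin{equation}
  \label{cpi}
  \pi\circ_i\nu=(-1)^{\dim\nu\,\dim\pi_{>\ell}}\;
  \pi_{<\ell}\otimes(\pi'\wedge\nu_1)\otimes(\nu_{>1}\sh\pi_{>\ell}),
\end{equation}
where $\sh$ is the sum over shuffles of the blocks, with Koszul signs for
the dimension.

\subsection{Generators and relations}

\begin{prop}
  \label{pi}
  These formulas make $\Pi$ a differential graded operad. It is
  isomorphic to $Q_\Pi$, with $\lp=1\otimes2$ and $\mu=1\wedge2$.
\end{prop}

\begin{proof}
  Read each block as a product of letters $e_j$, and match $\pi$ with the
  word $\pi_1[\pi_2[\cdots[\pi_p]\cdots]]$. This identifies $\Pi(I)$ with
  $Q_\Pi(I)$, compatibly with relabelling. Identity (\ref{RB}) reads
  \begin{equation*}
    [x][y]=[\,x[y]\,]+(-1)^{xy}[\,y[x]\,].
  \end{equation*}
  This is the recursion defining $\sh$: the first block comes from $x$ or
  from $y$. So the product of $A$ is $\sh$, and (\ref{subst}) is
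  (\ref{cpi}). For the bracket opening before $\pi_{j+1}$ we have
  $l(\beta)=1+\dim\pi_1+\dots+\dim\pi_j$, so (\ref{dword}) is
  (\ref{dpi}).
\end{proof}

\section{The operad $\pasc$}

\subsection{Complexes and composition}

In \cite{chap}, $\pasc(I)$ is the exterior algebra on the $e_i$,
$i\in I$, modulo the constants. A product of $k$ letters has dimension
$k-1$, and $d$ is induced by $\sum_i\partial/\partial e_i$. For monomials
$p$ and $q$,
\begin{equation}
  \label{cpasc}
  p\circ_i q=
  \begin{cases}
    p'\wedge q&\text{if }p=p'\wedge e_i,\\
    p&\text{if $e_i$ does not occur in $p$ and $q$ is a letter},\\
    0&\text{if $e_i$ does not occur in $p$ and }\dim q>0.
  \end{cases}
\end{equation}

\subsection{Generators and relations}

\begin{prop}
  \label{pasc}
  These formulas make $\pasc$ a differential graded operad. It is
  isomorphic to $Q_{\pasc}$, with $\lp=e_1$, $\rp=e_2$,
  $\mu=e_1\wedge e_2$ and $d\mu=\rp-\lp$.
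\end{prop}

\begin{proof}
  Match $e_P$ with the word $e_Pu_{I\setminus P}$. By (\ref{av}), the
  bracket of a word $q$ on the set $J$ is $u_J$ if $\dim q=0$, and zero
  otherwise. Formula (\ref{subst}) gives $(p'e_i)\circ_iq=p'q$ and
  $(p'u_i)\circ_iq=p'[q]$, which is (\ref{cpasc}).

  Let $D$ be the derivation of $R$ with $De_i=u_i$ and $Du_i=0$. Then
  $Dq=dq+[q]$, and $D^2=0$ gives $d^2q=0$ and $[dq]=0$. The rule
  \begin{equation*}
    d(p\circ_iq)=dp\circ_iq+(-1)^p\,p\circ_idq
  \end{equation*}
  follows at once for $p=p'u_i$. For $p=p'e_i$ it follows by taking the
  components in $M$ of
  \begin{align*}
    D(p'e_i)&=(Dp')e_i+(-1)^pp'u_i,\\
    D(p'q)&=(Dp')q+(-1)^pp'[q]+(-1)^pp'\,dq.\qedhere
  \end{align*}
\end{proof}

\begin{prop}
  \label{trias}
  The operad $\trias'$, with $d\mu=\rp-\lp$, is the non-symmetric operad
  underlying $\pasc$.
\end{prop}

\begin{proof}
  The relations of $\trias'$ hold in $Q_{\pasc}$. The resulting morphism
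  sends the word with $e$ in the positions $P$, and $u$ elsewhere, to
  $e_P$. It thus takes a basis to a basis.
\end{proof}

\begin{rema}
  Some formulas of \cite{chap} have $-d$ in place of $d$. The two
  conventions are exchanged by the automorphism $(-1)^{\dim}$.
\end{rema}

\section{The operad $K$}

\subsection{Complexes and composition}

Words of $Q_K$ are planar trees without unary vertices. The word
$a_0ea_1\cdots ea_k$ has a root with $k+1$ branches. The $j$-th branch is
a leaf if $a_j=1$, and carries the tree $w$ if $a_j=[w]$. The letters are
the sectors between consecutive leaves, so words with $n$ letters are
trees with $n+1$ leaves.

The operad $K'$ is constructed in \cite{trans}, as a non-symmetric
differential graded operad with a quasi-isomorphism $\as\to K'$. Its
component $K'(n)$ is the cellular cochain complex of the associahedron of
dimension $n-1$. The trees with $n+1$ leaves, once oriented, form a
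basis. Up to signs, composition is as follows. Suppose that the $i$-th
letter of $p$ stands between the branches $a$ and $a'$, and let
$q=b_0e\cdots eb_k$. Then $p\circ_iq$ is obtained by the replacement
\begin{equation}
  \label{cK}
  a\,e\,a'\ \longmapsto\
  (a\cdot b_0)\,e\,b_1\cdots b_{k-1}\,e\,(b_k\cdot a').
\end{equation}
Here $a\cdot b$ is a signed sum over the shuffles of the right border of
$a$ with the left border of $b$. We need only the cases
$1\cdot a=a\cdot1=a$ and $[e]\cdot[e]=\pm[e[e]]\pm[[e]e]$, and none of
the signs.

\subsection{Generators and relations}

The complex $K'(2)$ is that of a segment, and the image of the product of
$\as$ generates its cocycles of dimension $0$. We may therefore orient
the trees $\lp=e[e]$, $\rp=[e]e$ and $\mu=ee$ so that this image is
${*}=\lp+\rp$ and (\ref{dgen}) holds.

\begin{prop}
  \label{K}
  These three trees define an isomorphism $Q_K\to K'$ of differential
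  graded operads.
\end{prop}

\begin{proof}
  In $K'$ the associativity of $*$ reads $r_1+r_2+r_3=0$. By (\ref{cK}),
  $r_j$ involves only trees whose root carries the $j$-th letter and no
  other. So $r_1=r_2=r_3=0$. Then (\ref{drel}) gives
  $r_{12}=-r_{13}=r_{23}$. These are multiples of the distinct trees
  $ee[e]$, $e[e]e$ and $[e]ee$, so they vanish, and so does
  $r_{123}=dr_{12}$. We obtain a morphism $Q_K\to K'$, which commutes
  with $d$ by (\ref{dgen}).

  A word other than $e$ has the form $e[x]$, $ex$ or $[x]y$, where $x$
  and $y$ are shorter words and $y$ begins with $e$. Up to sign it is
  $e\prec x$, $e\times x$ or $x\succ y$. In these composites, every
  product in (\ref{cK}) has a factor $1$. By induction each word is sent
  to its own tree, up to sign. So a basis is sent to a basis.
\end{proof}

\begin{rema}
  Section~1 also constructs this operad independently of \cite{trans}.
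  Identity (\ref{RB}) is the recursion for shuffling two borders. Hence
  (\ref{subst}) is (\ref{cK}) with explicit signs, while (\ref{dword}) is
  a signed sum over the contractions of an inner edge.
\end{rema}

\section{The Koszul property}
\label{sec-koszul}

Let $\PP$ be $\Pi$ or $K'$, and grade its bar construction $B\PP$ by the
number of vertices. The Koszul property says that the inclusion in
$B\PP(n)$ of the bar cycles with $n-1$ vertices is a quasi-isomorphism.
As $B\PP(n)$ is a finite bicomplex, it suffices to prove this when $\PP$
is given the zero differential.

We use two general facts. First, the twisted composite $B\PP\circ\PP$ is
a resolution of the trivial right $\PP$-module, $\ZZ$ in arity $1$, by
free right modules \cite{fresse}. Second, forgetting the symmetric group
actions turns $\Pi$ into a shuffle operad, and commutes with $\circ$ and
$B$ \cite{DK}, \cite[\S1.2]{DK2}. Over a shuffle or non-symmetric operad,
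a free right module on $\ZZ$-free generators is projective. By comparison
of resolutions, $\PP$ is therefore Koszul if the trivial module has a
resolution by such modules $C_s$, with $C_s$ generated in arity $s+1$.

\begin{prop}
  The operads $\Pi$ and $K'$ are Koszul over $\ZZ$.
\end{prop}

\begin{proof}
  Consider tensors $z_0\otimes\dots\otimes z_s$ of elements of $R$, with
  $n$ letters in all. For $\Pi$, require that they be multilinear in
  $e_1,\dots,e_n$, with $e_1$ occurring in $z_0$. Let $C_s(n)$ be their
  span, modulo the tensors having all factors in $A$. The differential is
  \begin{equation*}
    \sum_{j=0}^{s-1}(-1)^j\,
    z_0\otimes\dots\otimes z_jz_{j+1}\otimes\dots\otimes z_s.
  \end{equation*}
  Substitution makes $C$ a complex of right $\PP$-modules; a shuffle
  substitution keeps the least letter in $z_0$. Since $R$ consists of two
  copies of $\PP$, one of them shifted, $C_s$ is free on generators of
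  arity $s+1$.

  It remains to compute the homology. For $K'$, put $R_0=L=R$,
  $A_0=L_A=A$ and $e_1=e$. For $\Pi$, let $R_0,A_0$ be the parts of $R,A$
  not involving $e_1$, and $L,L_A$ the parts linear in $e_1$. (Only
  multilinear components matter here. To avoid torsion we may thus
  replace $S(V)$ by the exterior algebra, and $A^+$ by the shuffle algebra
  on its non-constant monomials.) In both cases Proposition~\ref{free}
  shows that $R_0^+$ is a free left $A_0^+$-module, and that
  \begin{equation*}
    L=e_1R_0^+\ \oplus\ \bigl(L_A\otimes_{A_0^+}R_0^+\bigr)
  \end{equation*}
  as right $R_0^+$-modules, the first summand being free of rank one.
  Flat base change gives
  \begin{equation*}
    \tor^{R_0^+}(L,\ZZ)=\ZZ e_1\oplus\tor^{A_0^+}(L_A,\ZZ),
  \end{equation*}
  the second summand being embedded by the natural map. Now $C(n)$ is a
  homogeneous component of the quotient of the bar complex
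  $L\otimes R_0^{\otimes\bullet}$ by the bar complex
  $L_A\otimes A_0^{\otimes\bullet}$. So the homology of $C$ is $\ZZ e_1$,
  in degree $s=0$ and arity $1$.
\end{proof}

\begin{rema}
  For $K'$ this property is stated in \cite{chap} as an expectation. Its
  ungraded analogue is the main theorem of \cite{LR}.
\end{rema}

\section{Generating series}

No ranks were compared above, so the series of \cite{chap} provide a
check. For a symmetric operad put
$g=\sum_{n,k}\operatorname{rank}\PP^k(n)\,(-t)^kx^n/n!$, where $k$ is the
dimension. Let $a$ be the series of $A^+$. Proposition~\ref{free} gives
the following equations, whose solutions are the series listed in
\cite{chap}.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
  \hline
  $g=a\,(1-\exp(-tx))/t$ & $\Pi$: \ $a=1+g$ & $\pasc$: \ $a=\exp x$\\
  \hline
  $g=xa^2/(1+txa)$ & $K$: \ $a=1+g$ & $\trias$: \ $a=1/(1-x)$\\
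  \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{aguiar} M.~Aguiar, Pre-Poisson algebras, \emph{Lett. Math.
  Phys.} 54 (2000), 263--277.

\bibitem{BGN} C.~Bai, L.~Guo and X.~Ni, $\mathcal{O}$-operators on
  associative algebras and dendriform algebras, arXiv:1003.2432.

\bibitem{trans} F.~Chapoton, Construction de certaines op\'erades et
  big\`ebres associ\'ees aux polytopes de Stasheff et hypercubes,
  \emph{Trans. Amer. Math. Soc.} 354 (2002), 63--74.

\bibitem{chap} F.~Chapoton, Op\'erades diff\'erentielles gradu\'ees sur
  les simplexes et les permuto\`edres, arXiv:math/0102172.

\bibitem{CL} F.~Chapoton and M.~Livernet, Pre-Lie algebras and the rooted
  trees operad, \emph{Internat. Math. Res. Notices} (2001), no.~8,
  395--408.

\bibitem{DK} V.~Dotsenko and A.~Khoroshkin, Gr\"obner bases for operads,
  \emph{Duke Math. J.} 153 (2010), 363--396.

\bibitem{DK2} V.~Dotsenko and A.~Khoroshkin, Quillen homology for operads
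  via Gr\"obner bases, \emph{Doc. Math.} 18 (2013); arXiv:1203.5053.

\bibitem{EG} K.~Ebrahimi-Fard and L.~Guo, Rota--Baxter algebras and
  dendriform algebras, \emph{J. Pure Appl. Algebra} 212 (2008), 320--339.

\bibitem{fresse} B.~Fresse, Koszul duality of operads and homology of
  partition posets, \emph{Contemp. Math.} 346 (2004), 115--215.

\bibitem{GK} V.~Yu.~Gubarev and P.~S.~Kolesnikov, On embedding of
  dendriform algebras into Rota--Baxter algebras, arXiv:1107.6021.

\bibitem{loday} J.-L.~Loday, Dialgebras, in \emph{Dialgebras and related
  operads}, Lecture Notes in Math. 1763, Springer, 2001, 7--66.

\bibitem{quasi} J.-L.~Loday, On the algebra of quasi-shuffles,
  \emph{Manuscripta Math.} 123 (2007), 79--93.

\bibitem{LR} J.-L.~Loday and M.~Ronco, Trialgebras and families of
  polytopes, \emph{Contemp. Math.} 346 (2004), 369--398.

\bibitem{madariaga} S.~Madariaga, Gr\"obner--Shirshov bases for the
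  non-symmetric operads of dendriform algebras and quadri-algebras,
  arXiv:1304.5184.

\bibitem{vallette} B.~Vallette, Homology of generalized partition posets,
  \emph{J. Pure Appl. Algebra} 208 (2007), 699--725.

\end{thebibliography}

\end{document}
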